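\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
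\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\title{Fundamental groups of Fourier--Mukai partners of simply connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finite abelian group is the fundamental group of a smooth projective variety which is derived equivalent to a simply connected one.
The examples are built from dual abelian fibrations over $\PP^1$, which we obtain from symmetric powers of elliptic modular surfaces.

We also prove a converse for equivalences under which tensoring by flat bundles of finite monodromy takes sheaves to sheaves.
For these equivalences, the finite groups which occur are exactly the abelian ones.
The proof turns the flat bundles into an action of a semisimple Hopf algebra on a function field.
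\end{abstract}

\section{Introduction}
Let $X$ be a simply connected smooth projective variety, and let $Y$ be a Fourier--Mukai partner of $X$, that is, a smooth projective variety with $D^b(Y) \cong D^b(X)$.
By a theorem of Popa and Schnell \cite{PS}, the group $H_1(Y,\ZZ)$ is finite.
It need not vanish: there are Calabi--Yau 3-folds for which $\pi_1(Y)$ is $(\ZZ/8)^2$ \cite{Bak, Sch} or $\ZZ/2$ \cite{HoT}.
This paper concerns the question of which groups can appear as $\pi_1(Y)$.

We first answer the question for abelian groups.

\begin{thm}
\label{thm:Existence}
Let $A$ be a finite abelian group.
There are smooth projective varieties $X$ and $Y$ with
\[
\pi_1(X) = 1, \qquad \pi_1(Y) \cong A,
\]
and an equivalence $\Phi : D^b(X) \to D^b(Y)$.
Under $\Phi$, tensoring by any flat line bundle on $Y$ corresponds to pulling back by an automorphism of $X$.
\end{thm}

Taking products, we see that any finite list of finite abelian groups occurs among the fundamental groups of the partners of a single simply connected variety.
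The dimension of our examples grows with $A$.

The last property in Theorem \ref{thm:Existence} has a version which makes sense for non-abelian groups.
Say that an equivalence $\Phi : D^b(X) \to D^b(Y)$ is \emph{tame} if, for every flat bundle $\cV$ on $Y$ with finite monodromy, the functor
\[
\cE \mapsto \Phi^{-1}(\cV \otimes \Phi(\cE))
\]
takes coherent sheaves on $X$ to coherent sheaves.
The equivalences of Theorem \ref{thm:Existence} are tame, since there every such $\cV$ is a sum of flat line bundles.

\begin{thm}
\label{thm:Converse}
If $X$ is simply connected and there is a tame equivalence $D^b(X) \to D^b(Y)$, then the \'etale fundamental group of $Y$ is finite and abelian.
\end{thm}

\begin{cor}
A finite group is the fundamental group of a variety $Y$ admitting a tame equivalence $D^b(X) \to D^b(Y)$, with $X$ simply connected, if and only if it is abelian.
\end{cor}

We have not been able to remove the tameness assumption.
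Whether a non-tame equivalence can produce a non-abelian or infinite $\pi_1(Y)$ is left open.

\subsection{Proof of Theorem \ref{thm:Existence}}
The statement is compatible with products, so it suffices to treat a cyclic group of order $m \ge 2$.
Let $G = \ZZ/m$ and let $\hG$ be its character group.

We start from an elliptic surface $S \to C$ on which $G$ acts by translations.
In Proposition \ref{thm:DualSurface} we construct a second elliptic surface $S' \to C$ as a moduli space of $G$-equivariant sheaves on the fibres of $S$.
The group $\hG$ acts on $S'$ by twisting the equivariant structure.

These surfaces have two defects: the curve $C$ has positive genus, and the actions may have fixed points on the singular fibres.
Both are removed by choosing a pencil $\PP^1 \subset \Sym^k C$ and letting $W \subset S^k$ and $W' \subset (S')^k$ be its preimages.
The subgroup $G_0 \subset G^k$ of elements with sum zero acts freely on $W$, and the diagonal copy of $\hG$ acts freely on $W'$.
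Put $M = W/G_0$ and $M' = W'/\hG$.
The quotients of $M$ and $M'$ by the symmetric group $\Sk$ have transversal $A_1$ singularities, and we let $X$ and $Y$ be their crepant resolutions.

We then have the following equivalences.
\[
\begin{tikzcd}[column sep=huge]
D^b_{\Sk}(M') \arrow{r}{\text{Fourier--Mukai}} & D^b_{\Sk}(M) \\
D^b(Y) \arrow{u}{\text{McKay}} & D^b(X) \arrow{u}[swap]{\text{McKay}}
\end{tikzcd}
\]
The horizontal one exists because $G_0$ is the annihilator of the diagonal in $\hG^k$.
This is Proposition \ref{thm:Equivalence}, which also identifies the effect of tensoring by the line bundles coming from characters of $\hG$.

The fundamental groups differ because $G_0 \rtimes \Sk$ is generated by the conjugates of transpositions, whereas $\hG \times \Sk$ is not.
Proposition \ref{thm:FundamentalGroups} shows that $\pi_1(X) = 1$ and $\pi_1(Y) = \hG$.
Theorem \ref{thm:Existence} follows from these two propositions.

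\subsection{Related works}
That the fundamental group is not a derived invariant was shown by Bak \cite{Bak} and Schnell \cite{Sch}, for a pair of dual abelian surface fibrations proposed by Gross and Pavanelli \cite{GP}.
Theirs is the work closest to ours.
In particular, the idea of using torsion sections of one fibration to produce the fundamental group of its dual comes from this example.
The example of Hosono and Takagi \cite{HoT} is of a different kind, as the varieties have Picard rank 1.
Addington \cite{Add} observed that for Calabi--Yau 3-folds, a change in $H_1$ is compensated by a change in the Brauer group.
For recent results in the opposite direction, on Hodge numbers which are preserved by derived equivalences, see \cite{Abu}.

Section \ref{sec:Surface} is an equivariant version of Bridgeland's construction of Fourier--Mukai transforms for elliptic surfaces \cite{Bri}.
The duality between actions of $G$ and $\hG$ is treated in general by Elagin \cite{Ela}.
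The pairing of a sum-zero subgroup with a diagonal one is familiar from the duality of the $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ Hitchin systems \cite{HaT}.
The main input to Theorem \ref{thm:Converse} is Etingof and Walton's theorem on Hopf actions on commutative domains \cite{EW}.

\subsection{Conventions}
The ground field is $\CC$, varieties are connected, and $\pi_1$ is the topological fundamental group.
If a finite group $\Gamma$ acts on $Z$, then $D^b_\Gamma(Z)$ is the bounded derived category of equivariant coherent sheaves, and $\Ext_\Gamma$ is the invariant part of $\Ext$.
For a sheaf $\cP$ on $Z' \times Z$ and a point $z \in Z'$, we write $\cP_z$ for its restriction to $\{z\} \times Z$.

\section{Fourier--Mukai transforms}
We collect three standard ways of producing equivalences.
All varieties in this section are smooth and projective.
The first is the criterion of Bondal--Orlov and Bridgeland.

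\begin{prop}[\cite{Huy}, 7.1 and 7.11]
\label{thm:Criterion}
Let $\dim Z' = \dim Z$, and let $\cP$ be a coherent sheaf on $Z' \times Z$ which is flat over $Z'$.
Assume that for all points $z \ne w$ of $Z'$ we have
\[
\Hom(\cP_z,\cP_z) = \CC, \qquad \Ext^\bullet(\cP_z,\cP_w) = 0, \qquad \cP_z \otimes \omega_Z \cong \cP_z.
\]
Then the transform $D^b(Z') \to D^b(Z)$ with kernel $\cP$ is an equivalence.
\end{prop}

\begin{prop}[\cite{Plo}, Lemma 5]
\label{thm:Equivariant}
Let a finite group $\Gamma$ act on $Z'$ and $Z$.
If the kernel of an equivalence $D^b(Z') \to D^b(Z)$ is linearised for the diagonal action of $\Gamma$, then it induces an equivalence $D^b_\Gamma(Z') \to D^b_\Gamma(Z)$.
\end{prop}

We say an action of a finite group $\Gamma$ on $Z$ is \emph{of type $A_1$} if every non-trivial stabiliser has order 2, with generator acting on the tangent space with eigenvalues $(-1,-1,1,\ldots,1)$.
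The blowup $\widetilde{Z}$ of $Z/\Gamma$ in its reduced singular locus is then a projective crepant resolution, whose fibres are points or copies of $\PP^1$.
It is the Hilbert scheme of $\Gamma$-orbits, and the McKay correspondence applies to it.

\begin{prop}[\cite{BKR}, Thm.\ 1.1]
\label{thm:McKay}
For an action of type $A_1$, the structure sheaf of the reduced fibre product of $\widetilde{Z}$ and $Z$ over $Z/\Gamma$ is the kernel of an equivalence $D^b(\widetilde{Z}) \to D^b_\Gamma(Z)$.
\end{prop}

From the form of the kernel, this equivalence commutes with tensoring by line bundles pulled back from $Z/\Gamma$, and with the automorphisms induced by $\Gamma$-equivariant automorphisms of $Z$.

\section{The dual elliptic surface}
\label{sec:Surface}
Let $f : S \to C$ be the elliptic modular surface of level $6m$ \cite{Shi}.
It is relatively minimal, its $j$-invariant is non-constant, its singular fibres are reduced cycles of rational curves, and $C$ has positive genus.
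Its group of sections is $(\ZZ/6m)^2$, and we fix a cyclic subgroup $G$ of order $m$.

Let $\Sigma \subset C$ be the finite set over which the fibres are singular, and put $C^\circ = C \setminus \Sigma$ and $S^\circ = f^{-1}(C^\circ)$.
The group $G$ acts on $S$ by translations, and the action on $S^\circ$ is free.
We have $\omega_S = f^*f_*\omega_S$, and translations preserve the holomorphic 1-form of a smooth fibre.
Hence, as an equivariant line bundle, $\omega_S$ is pulled back from a line bundle on $C$ with trivial $G$-action.

\begin{prop}
\label{thm:DualSurface}
There is a smooth projective surface $S'$, a morphism $f' : S' \to C$ with a section, an action of $\hG$ on $S'$ over $C$, and a coherent sheaf $\cU$ on $S' \times S$, with the following properties.
\begin{enumerate}
\item Over $C^\circ$, the surface $S'$ is isomorphic to $S^\circ/G$, and $\hG$ acts on it freely by translations.
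\item The sheaf $\cU$ is flat over $S'$ and scheme-theoretically supported on $S' \times_C S$.
\item The sheaf $\cU$ has a $G$-linearisation and a $\hG$-linearisation.
The latter is given by $G$-equivariant isomorphisms $\xi^*\cU \cong \cU \otimes \xi$, for $\xi \in \hG$.
\item For points $y \ne z$ of $S'$, we have $\Hom_G(\cU_y,\cU_y) = \CC$ and $\Ext^\bullet_G(\cU_y,\cU_z) = 0$.
\end{enumerate}
\end{prop}

The proof is given by Lemmas \ref{thm:Smooth}, \ref{thm:Fibration} and \ref{thm:Universal} below.

\subsection{The moduli space}
Let $e \in \NS(S)$ be the class of a fibre.
We choose a $G$-invariant ample class $h$ such that
\begin{equation}
\label{eqn:Generic}
h \cdot (mB - je) \ne 0
\end{equation}
whenever $0 < j < m$ and $B$ is a $G$-invariant, non-empty, proper subcurve of a fibre.
There are finitely many such conditions.
Each is non-trivial on $\NS(S)^G_\QQ$, because $B$ is itself an invariant class and $B \cdot (mB - je) = mB^2 < 0$.
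So $h$ exists, and after taking a multiple it is pulled back from an ample line bundle on $S/G$.

The slope of a pure 1-dimensional sheaf $\cF$ is $\chi(\cF)/(h \cdot c_1(\cF))$.
A $G$-equivariant pure 1-dimensional sheaf is called semistable (resp.\ stable) if every proper non-zero $G$-invariant subsheaf has slope at most (resp.\ less than) its own.

Equivariant sheaves on $S$ are the same as modules over the coherent sheaf of algebras $\cO_S \rtimes G$ on $S/G$.
By \cite[Thm.\ 4.7]{Sim94}, there is therefore a projective moduli space $\cM$ of semistable equivariant sheaves with $h \cdot c_1 = h \cdot e$ and $\chi = m$.
On the stable locus, universal sheaves exist \'etale locally, and the tangent space at $\cF$ is $\Ext^1_G(\cF,\cF)$.

Let $E$ be a smooth fibre of $f$.
A point of $E/G$ determines a line bundle of degree 1 on $E/G$, hence an equivariant line bundle of degree $m$ on $E$, which is a stable sheaf on $S$.
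This gives an injective morphism $S^\circ/G \to \cM$.
We let $S'$ be the closure of its image, with the reduced structure.

\begin{lemma}
\label{thm:Smooth}
The surface $S'$ is smooth and its points are stable sheaves.
If $\cF$ and $\cF'$ are distinct points of $S'$, then $\Hom_G(\cF,\cF) = \CC$ and $\Ext^\bullet_G(\cF,\cF') = 0$.
\end{lemma}
\begin{proof}
Any point of $S'$ is represented by a semistable sheaf $\cF$ which is a flat limit of line bundles on smooth fibres.
The support cycle of $\cF$ is thus a fibre of $f$.
Let $\cE \subset \cF$ be a proper non-zero invariant subsheaf, with support cycle $B$.
If $B$ is the whole fibre, then $\chi(\cE) < m$, so $\cE$ has smaller slope.
Otherwise, equality of slopes would give $h \cdot (mB - \chi(\cE)e) = 0$ with $0 < \chi(\cE) < m$, which \eqref{eqn:Generic} excludes.
So $\cF$ is stable.

Now let $\cF, \cF'$ be any two points of $S'$.
By stability, $\Hom_G(\cF,\cF')$ is $\CC$ if they are equal and 0 otherwise.
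Since $\cF \otimes \omega_S \cong \cF$ equivariantly, Serre duality gives $\Ext^2_G(\cF,\cF') = \Hom_G(\cF',\cF)^\vee$.
The equivariant Euler pairing of $\cF$ and $\cF'$ is constant on $S' \times S'$, and it vanishes because general pairs have disjoint supports.
Hence $\Ext^1_G(\cF,\cF')$ is 0 for $\cF \ne \cF'$, and has dimension 2 for $\cF = \cF'$.
The tangent spaces to $\cM$ along $S'$ thus have dimension $2 = \dim S'$, so $S'$ is smooth.
\end{proof}

\begin{lemma}
\label{thm:Fibration}
The map $S^\circ/G \to C$ extends to a morphism $f' : S' \to C$ with a section.
Twisting by characters defines an action of $\hG$ on $S'$ over $C$, and Proposition \ref{thm:DualSurface}(1) holds.
\end{lemma}
\begin{proof}
A rational map from a smooth surface to a curve of positive genus is a morphism, which gives $f'$.
The map $S^\circ/G \to (f')^{-1}(C^\circ)$ is proper, injective and dominant, and its target is smooth, so it is an isomorphism.
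The zero section over $C^\circ$ extends to $C$ by properness.

The operation $\cF \mapsto \cF \otimes \xi$ preserves semistability, so $\hG$ acts on $\cM$.
On a fibre $E/G$, it is tensor product with the torsion line bundle associated with $\xi$ and the covering $E \to E/G$.
This line bundle is non-trivial for $\xi \ne 1$, as $E$ is connected.
So $\hG$ acts freely by translations on $S^\circ/G$, and it preserves the closure $S'$.
\end{proof}

\subsection{The universal sheaf}
\begin{lemma}
\label{thm:Universal}
There is a universal sheaf $\cU$ on $S' \times S$ satisfying parts (2) and (3) of Proposition \ref{thm:DualSurface}.
\end{lemma}
\begin{proof}
Let $O \subset S$ be the zero section.
For a family $\cF$ of sheaves in $S'$ parametrised by a scheme $T$, we forget the equivariant structure and define the line bundle
\[
\lambda(\cF) = \det R\pr_{T*}(\cF \otimes^L \cO_{T \times O}).
\]
The complex on the right has rank $e \cdot O = 1$.
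Hence $\lambda(\cF \otimes \cL) = \lambda(\cF) \otimes \cL$ for a line bundle $\cL$ on $T$, and scalar automorphisms of $\cF$ act trivially on $\cF \otimes \lambda(\cF)^{-1}$.
When normalised in this way, the \'etale local universal sheaves therefore glue to a $G$-equivariant universal sheaf $\cU$ with $\lambda(\cU)$ trivial, as in \cite[4.6]{HL}.

The ideal of $S' \times_C S$ annihilates $\cU$ over the dense open subset $S^\circ/G \subset S'$.
Since $\cU$ is flat over $S'$, it annihilates $\cU$ everywhere.
This proves (2).

Let $\xi$ generate $\hG$.
The families $\xi^*\cU$ and $\cU \otimes \xi$ define the same map $S' \to \cM$, so they differ by a line bundle on $S'$.
Applying $\lambda$ shows that this line bundle is trivial.
Choose an isomorphism $\xi^*\cU \cong \cU \otimes \xi$.
Its $m$-fold composite is a $G$-equivariant automorphism of $\cU$, hence a constant.
After rescaling, this constant is 1, and we obtain the linearisation in (3).
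\end{proof}

\section{The quotient varieties}
\label{sec:Quotients}
Choose a morphism $\varphi : C \to \PP^1$ of degree $k \ge 3$ such that
\begin{itemize}
\item every fibre of $\varphi$ contains at least $k-1$ distinct points, and
\item $\varphi$ maps $\Sigma$ injectively into the complement of the branch locus.
\end{itemize}
A general pencil of hyperplane sections of a projective embedding of $C$ has these properties.

The fibres of $\varphi$ form a curve $\PP^1 \subset \Sym^k C$, and we let $D \subset C^k$ be its preimage.
Away from the branch points, $D$ is \'etale over $\PP^1$.
Over a branch point, exactly two coordinates $d_i, d_j$ of $d \in D$ agree.
In a local coordinate $u$ on $C$ with $\varphi = u^2$, the curve $D$ is given there by $u_j = -u_i$, with the other coordinates functions of $u_i^2$.
Thus $D$ is smooth, and the transposition $(ij)$ acts by $-1$ on $T_dD$.
The monodromy group of $\varphi$ is transitive and generated by transpositions, so it equals $\Sk$.
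Hence $D$ is connected, and $D/\Sk = \PP^1$.

We define
\[
W = S^k \times_{C^k} D, \qquad W' = (S')^k \times_{C^k} D.
\]
Let $G_0$ be the kernel of the sum map $G^k \to G$.
The group $\Gamma = G_0 \rtimes \Sk$ acts on $W$, and $\Gamma' = \hG \times \Sk$ acts on $W'$, with $\hG$ acting diagonally.

\begin{prop}
\label{thm:Actions}
The schemes $W$ and $W'$ are smooth projective varieties of dimension $k+1$.
The groups $G_0$ and $\hG$ act freely, and the actions of $\Gamma$ and $\Gamma'$ are of type $A_1$.
Every element of $\Gamma'$ with a fixed point lies in $\Sk$.
\end{prop}
\begin{proof}
Let $d \in D$.
By the choice of $\varphi$, at most one coordinate $d_i$ lies in $\Sigma$.
If there is none, then $W \to D$ is smooth over $d$.
If there is one, then the $i$-th projection $D \to C$ is \'etale at $d$, and the $i$-th projection $W \to S$ is smooth along the fibre $W_d$.
So $W$ is smooth.
It is connected because $D$ and the fibres $W_d$ are.
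The same applies to $W'$.

If $a \in G_0$ fixes a point of $W_d$, then $a_i = 0$ whenever $d_i \notin \Sigma$.
So at most one coordinate of $a$ is non-zero, which forces $a = 0$.
Likewise $\hG$ acts freely, since some $d_i$ is not in $\Sigma$.

The stabiliser of a point over $d$ therefore injects into the stabiliser of $d$ in $\Sk$.
If it is non-trivial, it is generated by an element $\gamma$ of order 2 lying over a transposition $(ij)$.
In this case $d$ lies over a branch point, and the fibre over $d$ is a product of $k$ smooth elliptic curves.
On this fibre, $\gamma$ is the exchange of two factors composed with a translation, and on $T_dD$ it is $-1$.
Its differential thus has the eigenvalue $-1$ with multiplicity exactly 2.

Finally, suppose $(\xi,(ij)) \in \Gamma'$ has a fixed point.
Looking at a coordinate other than $i$ and $j$, which exists as $k \ge 3$, we find that $\xi = 1$.
\end{proof}

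Put $M = W/G_0$ and $M' = W'/\hG$.
These are smooth projective varieties with actions of $\Sk$ of type $A_1$.
We let
\[
X \to M/\Sk = W/\Gamma, \qquad Y \to M'/\Sk = W'/\Gamma'
\]
be the blowups of the reduced singular loci.

An element $g \in G$ now plays two roles.
Firstly, translation by $(g,0,\ldots,0)$ induces an automorphism $\tau_g$ of $M$.
It commutes with $\Sk$, since $\Sk$ acts trivially on $G^k/G_0$, and so it induces an automorphism of $X$, also denoted $\tau_g$.
Secondly, by the last claim of Proposition \ref{thm:Actions}, the map
\begin{equation}
\label{eqn:Cover}
W'/\Sk \to W'/\Gamma'
\end{equation}
is an \'etale $\hG$-cover.
Viewed as a character of $\hG$, the element $g$ thus defines a flat line bundle $\cL_g$ on $W'/\Gamma'$.
We use the same notation for its pullbacks to $M'$ and $Y$.

\section{The derived equivalence}
\begin{prop}
\label{thm:Equivalence}
There is an equivalence $D^b(Y) \cong D^b(X)$ which identifies the functors $\cL_g \otimes -$, for $g \in G$, with the functors $\tau_g^*$, for $g \in G$.
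\end{prop}
\begin{proof}
Lemma \ref{thm:Kernel} gives an $\Sk$-linearised sheaf $\cP$ on $M' \times M$, and by Lemma \ref{thm:KernelEquivalence} it is the kernel of an equivalence.
By Propositions \ref{thm:Equivariant} and \ref{thm:McKay}, we get
\[
D^b(Y) \cong D^b_{\Sk}(M') \cong D^b_{\Sk}(M) \cong D^b(X).
\]
The first equivalence commutes with $\cL_g \otimes -$, and the last commutes with $\tau_g^*$.
The middle one exchanges these two families of functors, by \eqref{eqn:Exchange}.
\end{proof}

Let $\cF$ be the restriction of the sheaf $\cU^{\boxtimes k}$ on $(S')^k \times S^k$ to $W' \times S^k$.
It is flat over $W'$.
By Proposition \ref{thm:DualSurface}(2), it is scheme-theoretically supported on $W' \times_{C^k} S^k = W' \times_D W$, so we may regard it as a sheaf on $W' \times W$.
For a point $w = (y_1,\ldots,y_k)$ of $W'$, we have
\[
\cF_w = \cU_{y_1} \boxtimes \cdots \boxtimes \cU_{y_k}.
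\]

\begin{lemma}
\label{thm:Kernel}
The sheaf $\cF$ descends to an $\Sk$-linearised sheaf $\cP$ on $M' \times M$, flat over $M'$.
For $g \in G$ there is an isomorphism of linearised sheaves
\begin{equation}
\label{eqn:Exchange}
(\mathrm{id} \times \tau_g)^*\cP \cong \cP \otimes \pr_{M'}^*\cL_g^{\pm 1},
\end{equation}
where the sign depends only on the convention used to define $\cL_g$.
\end{lemma}
\begin{proof}
The sheaf $\cF$ has linearisations for $G^k$, for the diagonal $\hG$, and for $\Sk$.
The permutations commute with $\hG$ and normalise $G^k$ in the natural way.
By Proposition \ref{thm:DualSurface}(3), the operators of $\xi \in \hG$ and $a \in G^k$ commute up to the scalar $\xi(a_1 + \cdots + a_k)$.
In particular $\hG$ commutes with $G_0$, and $\cF$ is linearised for $(\hG \times G_0) \rtimes \Sk$.
Since $\hG \times G_0$ acts freely on $W' \times W$, the sheaf descends.

The operator of $(g,0,\ldots,0)$ commutes with $G_0$, commutes with $\Sk$ modulo $G_0$, and commutes with $\xi$ up to $\xi(g)$.
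It therefore descends to the isomorphism \eqref{eqn:Exchange}.
\end{proof}

\begin{lemma}
\label{thm:Orthogonal}
For points $v \ne w$ of $W'$, the sheaves $\cF_v$ and $\cF_w$ on $W$ satisfy
\[
\Hom_{G^k}(\cF_w,\cF_w) = \CC, \qquad \Ext^\bullet_{G^k}(\cF_v,\cF_w) = 0.
\]
\end{lemma}
\begin{proof}
Let $\iota : W \to S^k$ be the inclusion.
By the K\"unneth formula and Proposition \ref{thm:DualSurface}(4), both statements hold for the sheaves $\iota_*\cF_v$ and $\iota_*\cF_w$ on $S^k$.
This gives the claim about $\Hom$.

Let $\cN$ be the normal bundle of $\iota$.
As $S^k \to C^k$ is flat, $\cN$ is pulled back from $D$, and so it is equivariantly trivial near the support of $\cF_v$.
The cohomology sheaves of $L\iota^*\iota_*\cF_v$ are the $\cF_v \otimes \wedge^q\cN^\vee$, so there is a spectral sequence
\[
E_2^{p,q} = \Ext^p_{G^k}(\cF_v,\cF_w) \otimes \wedge^q\CC^{k-1} \ \Longrightarrow\ \Ext^{p+q}_{G^k}(\iota_*\cF_v,\iota_*\cF_w) = 0.
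\]
If $p$ were minimal with $\Ext^p_{G^k}(\cF_v,\cF_w) \ne 0$, then $E_2^{p,0}$ would survive to the limit.
So all these groups vanish.
\end{proof}

\begin{lemma}
\label{thm:KernelEquivalence}
The transform $D^b(M') \to D^b(M)$ with kernel $\cP$ is an equivalence.
\end{lemma}
\begin{proof}
Let $v, w \in W'$ have images $\bar v, \bar w \in M'$.
The characters of $G^k$ which are trivial on $G_0$ are the $(\xi,\ldots,\xi)$ with $\xi \in \hG$, and twisting $\cF_w$ by such a character gives $\cF_{\xi w}$.
Hence
\[
\Ext^\bullet(\cP_{\bar v},\cP_{\bar w}) = \Ext^\bullet_{G_0}(\cF_v,\cF_w) = \bigoplus_{\xi \in \hG} \Ext^\bullet_{G^k}(\cF_v,\cF_{\xi w}).
\]
If $\bar v \ne \bar w$, all summands vanish by Lemma \ref{thm:Orthogonal}.
If $v = w$, only $\xi = 1$ contributes, because $\hG$ acts freely, and so $\Hom(\cP_{\bar w},\cP_{\bar w}) = \CC$.

By adjunction, $\omega_W$ is $G^k$-equivariantly pulled back from $D$.
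So $\omega_M$ is pulled back from $D$ as well.
The sheaf $\cP_{\bar w}$ is supported on a fibre of $M \to D$, which gives $\cP_{\bar w} \otimes \omega_M \cong \cP_{\bar w}$.
Proposition \ref{thm:Criterion} now applies.
\end{proof}

\section{Fundamental groups}
\begin{prop}
\label{thm:FundamentalGroups}
The variety $X$ is simply connected, and the cover \eqref{eqn:Cover} induces an isomorphism $\pi_1(Y) \cong \hG$.
In particular, the flat line bundles on $Y$ are the $\cL_g$.
\end{prop}
\begin{proof}
Resolving quotient singularities does not change the fundamental group \cite[7.8]{Kol}, so we may replace $X$ and $Y$ by $W/\Gamma$ and $W'/\Gamma'$.
We use Armstrong's theorem \cite{Arm}: if a group $\Pi$ acts properly discontinuously on a simply connected manifold, then the fundamental group of the orbit space is $\Pi/\Pi_{\mathrm{fix}}$, where $\Pi_{\mathrm{fix}}$ is the normal subgroup generated by the elements with a fixed point.

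Let $\Pi$ be the group of all lifts of elements of $\Gamma$ to the universal cover $\widetilde{W}$, so that we have an extension
\[
1 \to \pi_1(W) \to \Pi \to \Gamma \to 1.
\]
Let $\Pi_0 \subset \Pi$ be the preimage of $\Sk$.
The zero section of $S$ gives an $\Sk$-equivariant section $D \to W$, which is an isomorphism on $\pi_1$ by Lemma \ref{thm:SectionIso}.
So $\Pi_0$ is also the group of lifts of $\Sk$ to the universal cover $\widetilde{D}$, and there is a $\Pi_0$-equivariant map $\widetilde{D} \to \widetilde{W}$.
Since $\widetilde{D}/\Pi_0 = \PP^1$ is simply connected, $\Pi_0$ is generated by elements with fixed points on $\widetilde{D}$.
These have fixed points on $\widetilde{W}$, so $\Pi_0 \subset \Pi_{\mathrm{fix}}$.

It follows that $\pi_1(X)$ is a quotient of $\Gamma$ in which $\Sk$ becomes trivial.
The commutator of $(ij)$ with $a \in G_0$ has entries $\pm(a_i - a_j)$ in positions $i$ and $j$, and 0 elsewhere.
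As $k \ge 3$, the difference $a_i - a_j$ can be any element of $G$, so these commutators generate $G_0$.
Hence $\pi_1(X) = 1$.

Define $\Pi'$ and $\Pi'_0$ in the same way for $W'$ and $\Gamma'$.
Using the section of $f'$, the argument above gives $\Pi'_0 \subset \Pi'_{\mathrm{fix}}$.
The opposite inclusion is the last claim of Proposition \ref{thm:Actions}.
Therefore $\pi_1(Y) = \Pi'/\Pi'_0 = \hG$.
\end{proof}

\begin{lemma}
\label{thm:SectionIso}
The projections $W \to D$ and $W' \to D$ induce isomorphisms on $\pi_1$.
\end{lemma}
\begin{proof}
The morphism $W \to D$ is proper, has connected fibres, and has a section.
For general $d$, the sequence
\[
\pi_1(W_d) \to \pi_1(W) \to \pi_1(D) \to 1
\]
is then exact \cite[1.5]{Nor}.
The fibre $W_d$ is a product of elliptic curves $E_1 \times \cdots \times E_k$, and we must show that each $\pi_1(E_i)$ maps trivially to $\pi_1(W)$.

Let $S_i$ be the base change of $S$ along the $i$-th projection $D \to C$.
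It is smooth, as this projection is \'etale over $\Sigma$.
Using the section in the other coordinates, we embed $S_i$ in $W$, with $E_i$ as its fibre over $d$.
Now $S_i \to D$ is an elliptic surface with a section and non-constant $j$-invariant, and for such a surface $\pi_1(S_i) \to \pi_1(D)$ is an isomorphism \cite[II.2.3]{FM}.
So $\pi_1(E_i)$ already maps trivially to $\pi_1(S_i)$.

The general fibres of $S'$ are isogenous to those of $S$, so its $j$-invariant is also non-constant, and the same proof works for $W'$.
\end{proof}

This completes the proof of Theorem \ref{thm:Existence}.

\section{Tame equivalences}
In this section $X$ is any simply connected smooth projective variety, of dimension $n$, and $\Phi : D^b(X) \to D^b(Y)$ is a tame equivalence.
Fix a finite quotient $\pi$ of $\pi_1(Y)$.
A representation $\rho$ of $\pi$ gives a flat bundle $\cV_\rho$ on $Y$, and we put
\[
F_\rho = \Phi^{-1} \circ (\cV_\rho \otimes -) \circ \Phi.
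\]
By tameness, the $F_\rho$ restrict to exact endofunctors of $\Coh(X)$.
They make $\Coh(X)$ a module category over $\Rep(\pi)$, and $F_{\rho^\vee}$ is both left and right adjoint to $F_\rho$.
Since $\ch(\cV_\rho) = \dim\rho$ in rational cohomology, we have
\begin{equation}
\label{eqn:Chern}
\ch(F_\rho(\cE)) = \dim\rho \cdot \ch(\cE) \in H^*(X,\QQ).
\end{equation}

By Orlov's theorem \cite[5.14]{Huy}, $\Phi$ is a Fourier--Mukai transform.
Conjugation by it is an equivalence $D^b(Y \times Y) \cong D^b(X \times X)$, which sends $\Delta_*\cV_\rho$ to a kernel $\cK_\rho$ of $F_\rho$.
Hence
\begin{equation}
\label{eqn:Simple}
\End(\cK_\rho) = \End(\cV_\rho) = \End_\pi(\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Converse}]
Let $\rho$ be an irreducible representation of $\pi$.
By Lemmas \ref{thm:FiniteFlat} and \ref{thm:Trivial}, $\cK_\rho$ is a sheaf whose scheme-theoretic support $Z$ has pure dimension $n$ and is finite over both factors, and
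\[
\pr_{2*}\cK_\rho = F_\rho(\cO_X) = \Theta(\rho) \otimes \cO_X
\]
for a vector space $\Theta(\rho)$ of dimension $\dim\rho$.

Let $K = \CC(X)$.
Multiplication by $\pr_1^*t$, for $t \in K$, is an endomorphism of the generic fibre $\Theta(\rho) \otimes K$ of this bundle.
By Lemma \ref{thm:Commutative}, all these endomorphisms lie in $R \otimes K$, for a commutative subalgebra $R \subset \End(\Theta(\rho))$.

Suppose $\dim\rho > 1$.
Then some non-scalar $\alpha \in \End(\Theta(\rho))$ commutes with $R$.
The algebra $\pr_{2*}\cO_Z$ acts on $\Theta(\rho) \otimes \cO_X$, and its generic fibre is generated over $K$ by the functions $\pr_1^*t$.
So $\alpha$ commutes with this action generically, and hence everywhere, the bundle being torsion-free.
This means that $\alpha$ is a non-scalar endomorphism of $\cK_\rho$, contradicting \eqref{eqn:Simple}.

All irreducible representations of $\pi$ thus have dimension 1, so $\pi$ is abelian.
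As $\pi$ was an arbitrary finite quotient, the \'etale fundamental group of $Y$ is the profinite completion of $H_1(Y,\ZZ)$.
This group is finite, since $b_1(Y) = b_1(X) = 0$ by \cite[Cor.\ B]{PS}.
\end{proof}

\begin{lemma}
\label{thm:FiniteFlat}
The kernel $\cK_\rho$ is a Cohen--Macaulay sheaf of pure dimension $n$, finite and flat over both factors of $X \times X$.
\end{lemma}
\begin{proof}
For each $x \in X$, the object $F_\rho(\cO_x)$ is a sheaf, and by \eqref{eqn:Chern} it has finite length.
So $\cK_\rho$ is a sheaf, flat and finite over the first factor \cite[3.31]{Huy}.
It is therefore Cohen--Macaulay of pure dimension $n$.

A point $(x,y)$ lies in its support if and only if
\[
\Hom(F_\rho(\cO_x),\cO_y) = \Hom(\cO_x,F_{\rho^\vee}(\cO_y))
\]
is non-zero.
For fixed $y$, this holds for only finitely many $x$.
So $\cK_\rho$ is finite over the second factor.
As it is Cohen--Macaulay and $X$ is smooth, it is also flat over that factor.
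\end{proof}

\begin{lemma}
\label{thm:Trivial}
The sheaf $F_\rho(\cO_X)$ is a trivial bundle of rank $\dim\rho$.
\end{lemma}
\begin{proof}
It is enough to treat the regular representation, whose functor we denote by $F$.
This functor is self-adjoint and satisfies $F \circ F \cong F^{\oplus|\pi|}$.
By Lemma \ref{thm:FiniteFlat} and \eqref{eqn:Chern}, $F(\cO_X)$ is a vector bundle with vanishing rational Chern classes.

We claim that it is slope semistable, for any polarisation.
Let $\cE \subset F(\cO_X)$ be a non-zero subsheaf of maximal slope $\mu$.
By exactness,
\[
F(\cE) \subset F(F(\cO_X)) \cong F(\cO_X)^{\oplus|\pi|}.
\]
The sheaf $F(\cE)$ has slope $\mu$ by \eqref{eqn:Chern}, and no subsheaf of the right hand side has larger slope.
So $F(\cE)$ is semistable.
By adjunction $\Hom(F(\cE),\cO_X) = \Hom(\cE,F(\cO_X)) \ne 0$, and therefore $\mu \le 0$, which proves the claim.

A semistable bundle with vanishing Chern classes is an iterated extension of stable bundles with vanishing Chern classes \cite[Thm.\ 2]{Sim92}, and these come from unitary representations of $\pi_1(X)$ \cite{UY}.
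Since $X$ is simply connected, they all equal $\cO_X$.
The extensions split because $H^1(X,\cO_X) = 0$.
\end{proof}

We put $\Theta(\rho) = H^0(X,F_\rho(\cO_X))$.
The exact functor $F_\rho$ preserves torsion sheaves, so it acts on the quotient of $\Coh(X)$ by torsion sheaves, which is the category of finite-dimensional $K$-vector spaces.
An element $t \in K$ is an endomorphism of $\cO_X$ in this quotient, and so we get
\[
F_\rho(t) \in K \otimes \End(\Theta(\rho)).
\]
In terms of the kernel $\cK_\rho$, this is multiplication by $\pr_1^*t$.

\begin{lemma}
\label{thm:Commutative}
For each irreducible $\rho$, there is a commutative subalgebra $R \subset \End(\Theta(\rho))$ such that $F_\rho(t) \in K \otimes R$ for all $t \in K$.
\end{lemma}
\begin{proof}
By Lemma \ref{thm:Trivial}, the trivial bundles form a module subcategory of $\Coh(X)$, equivalent to the category of vector spaces.
So $\Theta$ is a fibre functor on $\Rep(\pi)$, not necessarily symmetric.
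Explicitly, the isomorphism $F_{\rho \otimes \rho'} \cong F_\rho \circ F_{\rho'}$ induces $\Theta(\rho \otimes \rho') \cong \Theta(\rho) \otimes \Theta(\rho')$.
By reconstruction \cite[5.3.12]{EGNO}, these isomorphisms define a coproduct $\Delta$ which makes
\[
H = \End(\Theta) = \prod_{\rho \text{ irreducible}} \End(\Theta(\rho))
\]
a Hopf algebra.
It is finite-dimensional and semisimple, and hence so is its dual $H^\vee$ \cite{LR}.

The maps $t \mapsto F_\rho(t)$ combine to a homomorphism of $\CC$-algebras $\delta : K \to K \otimes H$.
The identity $F_{\rho \otimes \rho'}(t) = F_\rho(F_{\rho'}(t))$ says that $(1 \otimes \Delta)\delta = (\delta \otimes 1)\delta$, and the trivial representation gives the counit axiom.
Thus $K$ is an $H$-comodule algebra, or equivalently an $H^\vee$-module algebra.

By \cite[Thm.\ 1.3]{EW}, an action of a semisimple Hopf algebra over $\CC$ on a commutative domain factors through a Hopf quotient which is a group algebra.
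The dual of this group algebra is a commutative subalgebra $H_0 \subset H$ with $\delta(K) \subset K \otimes H_0$.
We take $R$ to be the image of $H_0$ in $\End(\Theta(\rho))$.
\end{proof}

\end{document}
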